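\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}

\title{Bernstein-gamma functions, potential measures, and moments of Pitman estimators in change-point problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

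\begin{abstract}
Let $Z$ be a limiting likelihood ratio process of change-point type, that is, the exponential of a suitable two-sided L\'evy process, and let $\vartheta=\int tZ_t\,\D t/\int Z_t\,\D t$ be the Pitman estimator. Its variance is the asymptotic minimax risk for locating a jump of a density, a change in a Poisson intensity or a regression threshold. Outside elementary cases, this constant has been known only for Brownian motion, where it equals $16\zeta(3)$. We compute all moments of $\vartheta$, for every such $Z$, as explicit integrals of the Laplace exponent. The moments determine the law. We also find the optimal risk for absolute loss and sharp bounds for both risks in terms of the Hellinger distance. These results follow from an identity which expresses all correlation functions of the posterior distribution through the potential measure of the L\'evy process. Its proof is based on the representation of bivariate Bernstein-gamma functions by harmonic measures due to Minchev and Savov.
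\end{abstract}

\tableofcontents

\section{Introduction and motivation}\label{sec:intro}

Let $\xi$ and $\widehat\xi$ be independent L\'evy processes, each possibly sent to $-\infty$ at an exponential time, whose laws are tied by
\begin{equation}\label{eq:exponents}
\E\big[e^{z\xi_t}\big]=e^{-t\psi(z)},\qquad \E\big[e^{z\widehat\xi_t}\big]=e^{-t\psi(1-z)},\qquad z\in(0,1),
\end{equation}
for some $\psi\not\equiv0$. Put
\begin{equation}\label{eq:Z}
Z_t:=\begin{cases}\exp(\xi_t),&t\geq0,\\ \exp(\widehat\xi_{(-t)-}),&t<0,\end{cases}
\qquad\qquad
\vartheta:=\frac{\int_\R tZ_t\,\D t}{\int_\R Z_t\,\D t}.
\end{equation}
Such processes $Z$ are the limits of likelihood ratios when the unknown parameter is the position of a discontinuity. Examples are a jump of a density or of a signal in white noise \cite[Chapters V and VII]{IH}, a change in a Poisson intensity \cite{Kut}, and the threshold of a regression or an autoregression \cite{CK,Yu}. In these problems Bayes estimators are asymptotically efficient, while the maximum likelihood estimator in general is not. Under the conditions of the works just cited, the normalised error of the posterior mean converges to the Pitman estimator $\vartheta$, and $\E[\vartheta^2]$ is the smallest attainable asymptotic quadratic risk. This constant thus takes the place of the inverse Fisher information.

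The problem of evaluating it goes back to Ibragimov and Has'minskii. For Brownian $\xi$ it was solved by Golubev \cite{Gol} and Rubin and Song \cite{RS}, and the answer is $16\zeta(3)$. For processes with jumps, already for the Poisson process, the literature offers limit relations and simulations \cite{Dac,DN}. We review it in Section \ref{sec:previous}.

We solve the problem for every $\psi$ and for moments of every order, see Theorem \ref{thm:main}. For the variance the result is
\begin{equation}\label{eq:introvar}
\begin{split}
\E[\vartheta^2]={}&\frac\pi2\int_\R\frac{t^2+\frac14}{\cosh^2\pi t}\,\frac{\D t}{\psi(\half+it)^2}\\
&+\frac\pi4\int_\R\int_\R\frac{t-s}{\cosh\pi s\,\cosh\pi t\,\sinh\pi(t-s)}\,\frac{\D s\,\D t}{\psi(\half+is)\,\psi(\half+it)}.
\end{split}
\end{equation}
We also compute the optimal risk for absolute loss. Both formulae show that, for a given Hellinger rate $\psi(\half)$, the risk is largest in the model of a uniform density with unknown location.

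The main ingredient is an identity of independent interest. The masses which the posterior distribution gives to consecutive intervals are ratios of exponential functionals of $\xi$ on deterministic horizons. The Mellin transform of each functional involves the Wiener--Hopf factors of $\xi$, which are rarely explicit. We show that these factors cancel once the end points of the intervals are integrated out. Only the potential measure of $\xi$ remains, see Theorem \ref{thm:corr}. The cancellation comes from an idea of Minchev and Savov \cite{MS}, who wrote the logarithms of bivariate Bernstein-gamma functions as integrals against the $q$-harmonic measure in order to study long-time asymptotics.

Section \ref{sec:prelim} fixes the setting and describes the method and earlier work. The statistical results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofmain}. The results on exponential functionals are stated in Section \ref{sec:exp} and proved in Section \ref{sec:proofexp}. Two auxiliary lemmas are proved in Section \ref{sec:aux}, and the Appendix lists the classical formulae that we use.

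\section{Preliminaries, methodology, previous results, and open problems}\label{sec:prelim}

\subsection{Notation and setting}

For $A\subset\R$ we write $\C_A$ for the set of complex numbers with real part in $A$. The variables $\e,\e_0,\e_1,\dots$ are standard exponential, independent of each other and of everything else. The letter $\zeta$ stands for Riemann's function. For a function $g$ on the line $\Re z=\half$ we put
\[
\langle g\rangle:=\frac1{2\pi i}\int_{\Re z=1/2}\frac{\pi^2g(z)}{\sin^2\pi z}\,\D z=\frac\pi2\int_\R\frac{g(\half+it)}{\cosh^2\pi t}\,\D t .
\]

Let $X$ be an unkilled L\'evy process with $\E[e^{X_1}]<\infty$, let $q_0\geq0$, and define $\psi$ on $\C_{[0,1]}$ by $e^{-t\psi(z)}=e^{-q_0t}\E[e^{zX_t}]$. Our only assumption, in force throughout, is
\begin{equation}\label{eq:H}
\psi(1)\geq0\qquad\text{and}\qquad\psi\not\equiv0 .
\end{equation}
The first condition says that the likelihood ratio has mean at most one. The second says that the parameter can be identified. Since $\psi$ is concave on $[0,1]$,
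\begin{equation}\label{eq:pos}
\Re\psi(z)\geq\psi(\Re z)>0,\qquad z\in\C_{(0,1)} .
\end{equation}
Write $\Pb^{(w)}$ for the Esscher transform of $X$, which has density $e^{wX_t}/\E[e^{wX_t}]$ up to time $t$. The process $\xi$ is $X$, sent to $-\infty$ at rate $q_0=\psi(0)$. The process $\widehat\xi$ is an independent copy of $-X$ under $\Pb^{(1)}$, sent to $-\infty$ at rate $\psi(1)$. Then \eqref{eq:exponents} holds, and $Z$ is given by \eqref{eq:Z}. Functions of $\xi_t$ and powers of $Z_t$ are taken to be zero after killing. The potential measure of $\xi$ is
\[
U(\D x):=\int_0^\infty\Pb(\xi_t\in\D x)\,\D t,\qquad\text{so that}\qquad\int_\R e^{zx}\,U(\D x)=\frac1{\psi(z)},\quad z\in\C_{(0,1)} .
\]
We shall use the exponential functionals
\[
I_t:=\int_0^tZ_s\,\D s,\qquad I:=I_\infty,\qquad\widehat I:=\int_{-\infty}^0Z_s\,\D s,\qquad S:=I+\widehat I,
\]
which are finite by Lemma \ref{lem:T}. The posterior distribution is $\mu(\D t):=Z_t\,\D t/S$. Its distribution function is $F$, its mean is $\vartheta$, and its median is $\vartheta_{\rm med}$.

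The standard examples are the following.
\begin{itemize}
\item A change point in white noise gives $\psi(z)=z(1-z)/2$.
\item The location of a density with finitely many jumps, with left and right limits $a_k,b_k\geq0$, gives $\psi(z)=\sum_k\big(za_k+(1-z)b_k-a_k^zb_k^{1-z}\big)$. One such term also describes a change in a Poisson intensity. The uniform density on a unit interval has $\psi\equiv1$.
\item Threshold regression gives $\psi(z)=\lambda\big(1-\int g_1^zg_2^{1-z}\big)$. Here $\lambda$ is the density of the threshold variable at the threshold, and $g_1,g_2$ are the densities of an observation in the two regimes.
\end{itemize}

\subsection{Bivariate Bernstein-gamma functions and harmonic measures}\label{sec:BG}

Let $Y$ be an unkilled L\'evy process and $q>0$. Its $q$-harmonic measure is
\[
H_q(\D y):=\int_0^\infty e^{-qt}\,\Pb(Y_t\in\D y)\,\frac{\D t}t,\qquad y\neq0 .
\]
Its Wiener--Hopf factors are given, for $z\geq0$, by
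\begin{equation}\label{eq:phi}
\begin{split}
\ln\phi_+(q,z)&=\int_0^\infty\E\big[e^{-t}-e^{-qt-zY_t};\,Y_t>0\big]\frac{\D t}t,\\
\ln\phi_-(q,z)&=\int_0^\infty\E\big[e^{-t}-e^{-qt+zY_t};\,Y_t\leq0\big]\frac{\D t}t .
\end{split}
\end{equation}
The associated Bernstein-gamma functions satisfy $W_\pm(q,z+1)=\phi_\pm(q,z)W_\pm(q,z)$ and $W_\pm(q,1)=1$. We need two known facts about them. By \cite[Theorem 2.4]{PS}, see also \cite[(2.9)]{MS}, the functional $J:=\int_0^{\e/q}e^{Y_s}\D s$ satisfies
\begin{equation}\label{eq:PS}
\E[J^a]=\phi_+(q,0)\,\Gamma(1+a)\,\frac{W_+(q,-a)}{W_-(q,1+a)},\qquad a\in(-1,0).
\end{equation}
The signs are exchanged relative to these references because we integrate $e^{Y}$ and not $e^{-Y}$. By \cite[Lemma 4.1]{MS}, for $z>-1$,
\begin{equation}\label{eq:MS}
\ln W_\pm(q,1+z)=z\ln\phi_\pm(q,1)+\int_{(0,\infty)}\frac{e^{-zy}-1-z(e^{-y}-1)}{e^y-1}\,H_q(\pm\D y).
\end{equation}
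That lemma is stated for the ladder exponents. For fixed $q$ they are constant multiples of $\phi_\pm(q,\cdot)$, and multiplication by $c$ adds $z\ln c$ to both sides of \eqref{eq:MS}.

\subsection{Methodology}

The numerator of $\vartheta$ is not an exponential functional of a L\'evy process, so we avoid it. Translation invariance shows that $\E[\vartheta^n]$ is the expected $n$th central moment of $\mu$. This moment is an integral over $t_1<\dots<t_n$ of a polynomial in the masses $p_0,\dots,p_n$ of the intervals cut out by these points.

By Mellin inversion it suffices to treat products $\prod p_j^{w_j}$, and we choose exponents with sum one. A second use of translation invariance then removes the normalisation $S$. The expectation splits into Laplace--Mellin transforms of $I_t$ under different Esscher measures and at different killing rates.

At this point \eqref{eq:MS} enters. In \cite{MS} it is differentiated in $q$, and convolutions of potential measures appear. We vary the killing rate and the Esscher parameter together, along $q=\psi(w)$. On this curve the harmonic measure is only multiplied by $e^{wy}$. Hence all the transforms are built from increments of one function $\Lambda$, and their product telescopes.

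\subsection{Background and previous results}\label{sec:previous}

In the Brownian case Ibragimov and Has'minskii \cite{IH} estimated $\E[\vartheta^2]$ by simulation. Golubev \cite{Gol} expressed it as a second derivative of an integral of Bessel functions, which Rubin and Song \cite{RS} evaluated. Novikov and Kordzakhia \cite{NK} gave a short proof using exponential functionals. Identities and bounds for moments, for fractional Brownian motion, are in \cite{NKL}.

For the Poisson model, Pflug \cite{Pfl} studied the law of the maximum likelihood estimator. Dachian \cite{Dac} found the limits of $\E[\vartheta^2]$ for small and for large jumps, and simulated the values in between. Dachian and Negri \cite{DN} did the same for compound Poisson models. Gushchin, Kordzakhia and Novikov \cite{GKN} described the class of translation invariant experiments with independent increments, and proved that their Pitman estimators have exponential moments. We are not aware of an exact value of the variance when $X$ has jumps, or of the fourth moment when $X$ is Brownian.

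Two earlier identities are related to Theorem \ref{thm:corr}. The cancellation between the Mellin transforms attached to a process and to its dual underlies the convolution identities of Palmowski, Sariev and Savov \cite{PSS}. It corresponds to our case $n=1$. Doney \cite{Don} showed that the suprema of a L\'evy process over consecutive exponential intervals form a random walk with an independent initial value. Theorem \ref{thm:corr} is of a similar nature, with integrals in place of suprema.

\subsection{Open problems}

We determine the law of $\vartheta$ through its moments, and we do not obtain a closed form for its density. Continuous time is also essential to the method. It does not cover a change point in a sequence with fixed design, where $Z$ is the exponential of a random walk.

\section{Main results on Pitman estimators}\label{sec:main}

For $z=(z_1,\dots,z_n)$ we always put $z_0:=1$ and $z_{n+1}:=0$. Define the polynomials
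\begin{equation}\label{eq:R}
R_n(z):=\sum_{j=0}^n(z_{j+1}-z_j)\prod_{k=1}^j(2-k-z_k)\prod_{k=j+1}^n(n-k-z_k).
\end{equation}
They do not depend on the model. All results of this section are proved in Section \ref{sec:proofmain}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. For every $n\geq2$ and $0<c_1<\dots<c_n<1$,
\begin{equation}\label{eq:main}
\E[\vartheta^n]=\frac n{(2\pi i)^n}\int\frac{R_n(z)}{\psi(z_1)\cdots\psi(z_n)}\;\frac{\pi^{n+1}\,\D z_1\cdots\D z_n}{\sin\pi z_1\,\sin\pi z_n\prod_{j=1}^{n-1}\sin\pi(z_{j+1}-z_j)},
\end{equation}
where $z_j$ runs upwards along $\Re z_j=c_j$ and the integral converges absolutely. Moreover, $\E[\vartheta]=0$ and $\E|\vartheta|^n\leq2\,n!\,\psi_*^{-n}$, where $\psi_*:=\max_{[0,1]}\psi$. Hence \eqref{eq:main} gives $\E[e^{\lambda\vartheta}]$ as a convergent series for $|\lambda|<\psi_*$ and determines the law of $\vartheta$.
\end{theorem}

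\begin{remark}
The first polynomials are
\[
R_2=(1-z_1)z_2,\qquad R_3=2(1-z_1)(1-2z_2)z_3,\qquad R_4=3(1-z_1)(2-z_2-2z_3+3z_2z_3)z_4 .
\]
For $\psi(z)=z$ we have $\vartheta\stackrel{d}{=}1-\e$, and \eqref{eq:main} returns its moments $1,-2,9$. For $\psi(z)=z(1-z)/2$ and $n=2$, summing the residues in $z_1$ and then in $z_2$ gives
\[
\E[\vartheta^2]=8\Big\langle\sum_{k\geq1}\frac1{k(k+z-1)}\Big\rangle=8\sum_{1\leq k\leq j}\frac1{kj^2}=16\zeta(3),
\]
in agreement with \cite{RS}.
\end{remark}

The next result gives the optimal risks for quadratic and absolute loss.

\begin{theorem}\label{thm:risk}
The variance of $\vartheta$ is given by \eqref{eq:introvar}, and also by
\begin{equation}\label{eq:varU}
\E[\vartheta^2]=2\int_\R\int_\R\E\left[\frac{\e_0\e_2e^{x+y}}{\e_0+\e_1e^x+\e_2e^{x+y}}\right]U(\D x)U(\D y).
\end{equation}
The posterior median satisfies
\begin{equation}\label{eq:med}
\E|\vartheta_{\rm med}|=\int_\R\frac{U(\D x)}{1+e^{-x}}=\int_0^\infty\E\left[\frac{Z_t}{1+Z_t}\right]\D t .
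\end{equation}
\end{theorem}

The Hellinger affinity of two parameter values at distance $t$ is $\E[Z_t^{1/2}]=e^{-t\psi(1/2)}$. The best constants in the corresponding upper bounds for the risk are as follows.

\begin{corollary}\label{cor:hell}
We have
\[
\E[\vartheta^2]\leq\frac1{2\psi(\half)^2}\qquad\text{and}\qquad\E|\vartheta_{\rm med}|\leq\frac1{2\psi(\half)} .
\]
In either bound equality holds if and only if $\psi$ is constant.
\end{corollary}

In the normalisation of \cite{Dac}, the Poisson model with logarithmic jump $\rho>0$ has
\[
\psi_\rho(z)=z-\frac{e^{\rho z}-1}{e^\rho-1}.
\]
Its risk $B_\rho:=\E[\vartheta^2]$ is therefore \eqref{eq:introvar} with an elementary integrand. As an illustration we refine the relation $\rho^2B_\rho\to16\zeta(3)$ proved in \cite{Dac}.

\begin{corollary}\label{cor:poisson}
As $\rho\to0$,
\[
B_\rho=\frac{16\zeta(3)}{\rho^2}+\frac{1+4\zeta(3)}9+\mathrm O(\rho).
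\]
\end{corollary}

Finally we record the Brownian fourth moment in closed form. For this one value, classical Brownian formulae give a shorter route than the fourfold integral \eqref{eq:main}.

\begin{proposition}\label{prop:four}
If $\psi(z)=z(1-z)/2$, then $\E[\vartheta^4]=1152\,\zeta(4)+2688\,\zeta(5)\approx4034.1$.
\end{proposition}

\section{Exponential functionals over consecutive intervals}\label{sec:exp}

The results of this section are proved in Section \ref{sec:proofexp}. For $z\in\C_{(-1,1)}$ put
\begin{equation}\label{eq:Lambda}
h_z(x):=\frac{e^{zx}-1}{1-e^{-x}},\quad h_z(0):=z,\qquad\Lambda(z):=\int_0^\infty\big(\E[h_z(\xi_t)]-ze^{-t}\big)\frac{\D t}t .
\end{equation}

\begin{lemma}\label{lem:T}
The function $\Lambda$ is holomorphic on $\C_{(-1,1)}$, vanishes at zero, and satisfies
\begin{equation}\label{eq:rec}
e^{\Lambda(z)-\Lambda(z-1)}=\frac1{\psi(z)},\qquad z\in\C_{(0,1)} .
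\end{equation}
If $0<\Re z\leq\Re w<1$, then, with absolute convergence,
\begin{equation}\label{eq:T}
T(z,w):=\int_0^\infty\E\big[I_t^{z-w}Z_t^w\big]\,\D t=\Gamma(1+z-w)\,e^{\Lambda(z)-\Lambda(w-1)} .
\end{equation}
Finally, for $z\in\C_{(0,1)}$,
\begin{equation}\label{eq:ends}
\E[I^z]=\Gamma(1+z)\,e^{\Lambda(z)},\qquad\E\big[\widehat I^{\,1-z}\big]=\Gamma(2-z)\,e^{-\Lambda(z-1)} .
\end{equation}
\end{lemma}

For $t_1<\dots<t_n$ put $t_0:=-\infty$, $t_{n+1}:=\infty$ and
\[
p(t_1,\dots,t_n):=(p_0,\dots,p_n),\qquad p_j:=F(t_{j+1})-F(t_j).
\]
Let $\Delta_n$ be the open simplex of probability vectors with $n+1$ positive entries. A function $f$ on $\Delta_n$ is extended by zero to the boundary. For $m\in(0,\infty)^{n+1}$ we write $|m|:=m_0+\dots+m_n$ and $f^\circ(m):=|m|\,f(m/|m|)$. The $n$th correlation functional of the posterior distribution is
\[
\Jc_n(f):=\E\int_{t_1<\dots<t_n}f\big(p(t_1,\dots,t_n)\big)\,\D t_1\cdots\D t_n .
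\]

\begin{theorem}\label{thm:corr}
For every $n\geq1$ and every measurable $f\geq0$ on $\Delta_n$,
\begin{equation}\label{eq:corr}
\Jc_n(f)=\int_{\R^n}\E\Big[f^\circ\big(\e_0,\e_1e^{x_1},\e_2e^{x_1+x_2},\dots,\e_ne^{x_1+\dots+x_n}\big)\Big]\,U(\D x_1)\cdots U(\D x_n).
\end{equation}
In particular, if $z_1,\dots,z_n\in\C_{(0,1)}$ and $w_j:=z_j-z_{j+1}$ for $0\leq j\leq n$, then, with absolute convergence,
\begin{equation}\label{eq:mellin}
\Jc_n\Big(\prod_{j=0}^np_j^{w_j}\Big)=\frac{\prod_{j=0}^n\Gamma(1+w_j)}{\psi(z_1)\cdots\psi(z_n)} .
\end{equation}
\end{theorem}

\begin{remark}
The function $\Lambda$ carries the Wiener--Hopf factors of $\xi$. It is present in each of the transforms \eqref{eq:T} and \eqref{eq:ends}, but not in \eqref{eq:mellin}. This is why no restriction on the direction or the form of the jumps is needed.
\end{remark}

\section{Proofs on exponential functionals}\label{sec:proofexp}

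We begin with two lemmas, whose proofs are deferred to Section \ref{sec:aux}. The first merges \eqref{eq:PS} and \eqref{eq:MS} into one integral.

\begin{lemma}\label{lem:merge}
In the notation of Section \ref{sec:BG}, for $a\in(-1,0)$,
\[
\E[J^a]=\Gamma(1+a)\exp\left(\int_0^\infty\big(e^{-qt}\E[h_a(Y_t)]-ae^{-t}\big)\frac{\D t}t\right).
\]
\end{lemma}

The second expresses the translation invariance of the experiment. It is standard, compare \cite{GKN,NKL}.

\begin{lemma}\label{lem:shift}
Let $G\geq0$ be a measurable functional of paths which is unchanged when the path is multiplied by a positive constant. Then, for $t\in\R$,
\begin{equation}\label{eq:shift}
\E[Z_{-t}\,G(Z)]=\E[G(Z_{t+\cdot});\,Z_t>0].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:T}]
Let $z$ range over a small disc in $\C_{(-1,1)}$. Choose $c$ such that $\max\{\Re z,0\}<c<\min\{1+\Re z,1\}$ on the closed disc. Uniformly in $z$, we have $|h_z(x)|\leq Ce^{cx}$ on $\R$ and $|h_z(x)-z|\leq C|x|$ on $[-1,1]$. The first bound gives $\E|h_z(\xi_t)|\leq Ce^{-t\psi(c)}$. For $t\leq1$, the two bounds and H\"older's inequality give
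\[
\big|\E[h_z(\xi_t)]-z\big|\leq C\Big(t+\E\big[1\wedge|X_t|\big]+\E\big[e^{X_t}\big]^c\,\Pb(|X_t|>1)^{1-c}\Big).
\]
The right-hand side is at most a constant times a positive power of $t$, because $\E[1\wedge|X_t|]=\mathrm O(\sqrt t)$. So the integral in \eqref{eq:Lambda} converges locally uniformly, and $\Lambda$ is holomorphic. Clearly $\Lambda(0)=0$. Since $h_z(x)-h_{z-1}(x)=e^{zx}$, Frullani's integral and \eqref{eq:pos} give
\[
\Lambda(z)-\Lambda(z-1)=\int_0^\infty\big(e^{-t\psi(z)}-e^{-t}\big)\frac{\D t}t=-\log\psi(z),
\]
which is \eqref{eq:rec}.

\textbf{Real arguments.} Let $0<z<w<1$. Let $Y$ be $X$ under $\Pb^{(w)}$, and put $q:=\psi(w)>0$. The weight $Z_t^w$ turns the law of $\xi$ on $[0,t]$ into $e^{-qt}$ times the law of $Y$. Therefore $T(z,w)=\E[J^{z-w}]/q$. For the same reason, and because $e^{wx}h_{z-w}(x)=h_z(x)-h_w(x)$,
\[
e^{-qt}\E[h_{z-w}(Y_t)]=\E[h_z(\xi_t)]-\E[h_w(\xi_t)] .
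\]
Lemma \ref{lem:merge} now yields $T(z,w)=\Gamma(1+z-w)e^{\Lambda(z)-\Lambda(w)}/\psi(w)$. By \eqref{eq:rec} this is \eqref{eq:T}.

\textbf{Boundary values.} The identity extends to the sides of the triangle $0\leq z\leq w\leq1$, with the vertices excluded. Indeed, approach a point of a side along a segment from the interior. On $\{Z_t>0\}$ the logarithm of $I_t^{z-w}Z_t^w$ is affine along the segment. We use monotone convergence where it increases and dominated convergence elsewhere. The right-hand side of \eqref{eq:T} is continuous at such a point.

\textbf{Complex arguments.} The real case gives absolute convergence. Both sides of \eqref{eq:T} are holomorphic on $\{0<\Re z<\Re w<1\}$ and agree at its real points, so they agree throughout. Dominated convergence gives the case $\Re z=\Re w$.

\textbf{The half-lines.} Let $z\in(0,1)$. Since $I^z=z\int_0^\infty I_t^{z-1}Z_t\,\D t$,
\[
\E[I^z]=z\,T(z,1)=\Gamma(1+z)e^{\Lambda(z)} .
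\]
Put $\widehat I_t:=\int_{-t}^0Z_s\,\D s$. Applying \eqref{eq:shift} to $G(Z)=(Z_0/\widehat I_t)^z$ gives $\E[Z_{-t}\widehat I_t^{-z}]=\E[I_t^{-z}Z_t^z]$. Hence
\[
\E\big[\widehat I^{\,1-z}\big]=(1-z)\int_0^\infty\E\big[Z_{-t}\widehat I_t^{-z}\big]\D t=(1-z)\,T(0,z)=\Gamma(2-z)e^{-\Lambda(z-1)} .
\]
Both identities extend to $\C_{(0,1)}$ by analyticity.
\end{proof}

In particular $0<S<\infty$ almost surely. Integrating \eqref{eq:shift} over $t$ gives
\begin{equation}\label{eq:palm}
\E[S\,G(Z)]=\E\int_{\{t:\,Z_t>0\}}G(Z_{t+\cdot})\,\D t .
\end{equation}
Replacing $G(Z)$ by $G(Z)Z_0/S$, and recalling that $Z_0=1$, we also get
\begin{equation}\label{eq:bayes}
\E[G(Z)]=\E\int_\R G(Z_{t+\cdot})\,\mu(\D t).
\end{equation}
The last identity extends to integrable $G$ of either sign.

\begin{proof}[Proof of Theorem \ref{thm:corr}]
The set $\{Z>0\}$ is an interval, and $p(t_1,\dots,t_n)\in\Delta_n$ exactly when $t_1,\dots,t_n$ lie in its interior. Apply \eqref{eq:palm} to
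\[
G(Z)=\int_{0<t_2<\dots<t_n}f\big(p(0,t_2,\dots,t_n)\big)\,\D t_2\cdots\D t_n,
\]
where there is no integration if $n=1$. With $t_1:=0$ and $m_j:=\int_{t_j}^{t_{j+1}}Z_s\,\D s$, so that $|m|=S$, we obtain
\begin{equation}\label{eq:rooted}
\Jc_n(f)=\int_{0<t_2<\dots<t_n}\E\big[f^\circ(m_0,\dots,m_n);\,Z_{t_n}>0\big]\,\D t_2\cdots\D t_n .
\end{equation}

Take $z_j=\half+iv_j$ with $v\in\R^n$, and $f(p)=\prod_jp_j^{w_j}$. Since $\sum_jw_j=1$, we have $f^\circ(m)=\prod_jm_j^{w_j}$. Since $w_{j+1}+\dots+w_n=z_{j+1}$, on $\{Z_{t_n}>0\}$ this product equals
\[
\widehat I^{\,1-z_1}\ \prod_{j=1}^{n-1}\left[\Big(\frac{m_j}{Z_{t_j}}\Big)^{z_j-z_{j+1}}\Big(\frac{Z_{t_{j+1}}}{Z_{t_j}}\Big)^{z_{j+1}}\right]\Big(\frac{m_n}{Z_{t_n}}\Big)^{z_n}.
\]
We use the Markov property at $t_n,\dots,t_2$ and the independence of the two halves of $Z$, and integrate over the gaps $t_{j+1}-t_j$. By Lemma \ref{lem:T},
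\begin{align*}
\Jc_n(f)&=\E\big[\widehat I^{\,1-z_1}\big]\prod_{j=1}^{n-1}T(z_j,z_{j+1})\ \E[I^{z_n}]\\
&=\prod_{j=0}^n\Gamma(1+w_j)\prod_{j=1}^ne^{\Lambda(z_j)-\Lambda(z_j-1)}
=\frac{\prod_{j=0}^n\Gamma(1+w_j)}{\psi(z_1)\cdots\psi(z_n)} .
\end{align*}
The case $v=0$, in which all terms are positive, justifies the use of \eqref{eq:rooted} and of Fubini's theorem for general $v$.

For the same $f$, the integrand in \eqref{eq:corr} equals $\prod_{j=0}^n\Gamma(1+w_j)\prod_{j=1}^ne^{z_jx_j}$. Thus the two sides of \eqref{eq:corr} agree for these functions. Each side defines a measure on $\Delta_n$. Identify $\Delta_n$ with $\R^n$ through $y_j=\ln(p_j/p_{j-1})$. Then our test functions are $\sqrt{p_0p_n}\,e^{iv\cdot y}$. After multiplication by $\sqrt{p_0p_n}>0$, the two measures are finite and have the same Fourier transform. They are therefore equal.

Finally, for arbitrary $z_j\in\C_{(0,1)}$ we have $\Re w_j>-1$. The right-hand side of \eqref{eq:corr} then converges absolutely and gives \eqref{eq:mellin}.
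\end{proof}

\section{Proofs on Pitman estimators}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Integrability.} For $n\geq1$ and $s<t$, the quantity $(t-s)^n/n!$ is the volume of $\{s<t_1<\dots<t_n<t\}$. Hence \eqref{eq:bayes} gives
\begin{equation}\label{eq:two}
\E\int|s|^n\mu(\D s)=\E\iint|s-t|^n\mu(\D s)\mu(\D t)=2\,n!\,\Jc_n(p_0p_n).
\end{equation}
Here we used that $p_0p_n>0$ forces $p\in\Delta_n$. For $c\in(0,1)$ we have $p_0p_n\leq p_0^{1-c}p_n^c$ and $\Gamma(2-c)\Gamma(1+c)\leq1$. Taking $z_1=\dots=z_n=c$ in \eqref{eq:mellin} and optimising over $c$, we get
\begin{equation}\label{eq:bound}
\E|\vartheta|^n\leq\E\int|s|^n\mu(\D s)\leq2\,n!\,\psi_*^{-n}.
\end{equation}
The claims about the series and the law follow from this bound.

\textbf{Reduction to $\Jc_n$.} The Pitman estimator of $Z_{t+\cdot}$ is $\vartheta-t$. By \eqref{eq:bayes},
\begin{equation}\label{eq:central}
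\E[\vartheta^n]=\E\int(\vartheta-t)^n\mu(\D t),
\end{equation}
and in particular $\E[\vartheta]=0$. Write $\vartheta-t=\int_\R(\mathbf 1_{\{s>t\}}-F(s))\,\D s$, and expand the $n$th power as $n!$ times an integral over $t_1<\dots<t_n$. The variable $t$ lies in $(t_j,t_{j+1})$ with $\mu$-probability $p_j$. Therefore
\begin{equation}\label{eq:Pj}
\E[\vartheta^n]=n!\sum_{j=0}^n(-1)^j\Jc_n(P_j),
\end{equation}
where
\[
P_j(p):=p_j\prod_{k=1}^j(p_0+\dots+p_{k-1})\prod_{k=j+1}^n(p_k+\dots+p_n).
\]
Each $P_j$ is homogeneous of degree $n+1$ and divisible by $p_0p_n$. On the simplex $0\leq P_j\leq p_0p_n$, which justifies the exchanges of integration.

\textbf{Mellin inversion.} Let $p^a=\prod_jp_j^{a_j}$ be a monomial of degree $n+1$ with $a_0,a_n\geq1$. Let $\Re z_j=c_j$ and $w_j=z_j-z_{j+1}$. Then $\Re w_0$ and $\Re w_n$ lie in $(0,1)$, while $\Re w_j\in(-1,0)$ for the other $j$. So the numbers $a_j-w_j$ have positive real parts and sum $n$. By \eqref{eq:MB}, for $p\in\Delta_n$,
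\[
p^a=\frac1{(n-1)!\,(2\pi i)^n}\int\prod_{j=0}^n\Gamma(a_j-w_j)\,p_j^{w_j}\ \D z_1\cdots\D z_n .
\]
The product of Gamma functions is absolutely integrable, and $\Jc_n(\prod_jp_j^{\Re w_j})<\infty$. We may therefore apply \eqref{eq:mellin} under the integral. With the rising factorial $(x)_k$, the reflection formula reads
\[
\Gamma(1+w)\Gamma(k-w)=-\frac\pi{\sin\pi w}\,(-w)_k .
\]
Since $w_0=1-z_1$ and $w_n=z_n$, the product $\prod_{j=0}^n(-\pi/\sin\pi w_j)$ is the trigonometric factor in \eqref{eq:main}. Thus \eqref{eq:Pj} gives \eqref{eq:main}, with $R_n$ replaced by $\sum_j(-1)^jL(P_j)$. Here $L$ is the linear map defined by $L(p^a)=\prod_j(-w_j)_{a_j}$.

\textbf{The polynomial.} The map $L$ is multiplicative on polynomials in disjoint sets of variables. If $Q$ is homogeneous of degree $d$ in the variables $(p_l)_{l\in A}$, then
\[
L\Big(Q\sum_{l\in A}p_l\Big)=\Big(d-\sum_{l\in A}w_l\Big)L(Q),
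\]
as one checks on monomials. The three factors of $P_j$ involve disjoint sets of variables. Also $w_0+\dots+w_{k-1}=1-z_k$ and $w_k+\dots+w_n=z_k$. Hence
\[
L(P_j)=(z_{j+1}-z_j)\prod_{k=1}^j(z_k+k-2)\prod_{k=j+1}^n(n-k-z_k),
\]
and $\sum_j(-1)^jL(P_j)=R_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
By \eqref{eq:central} and \eqref{eq:two}, $\E[\vartheta^2]=2\Jc_2(p_0p_2)$. So \eqref{eq:varU} follows from \eqref{eq:corr}. Next, by \eqref{eq:bayes},
\[
\E|\vartheta_{\rm med}|=\E\int|\vartheta_{\rm med}-t|\,\mu(\D t)=\E\int_\R\min\{F(s),1-F(s)\}\,\D s=\Jc_1(\min\{p_0,p_1\}).
\]
Since $\E[\min\{\e_0,\e_1e^x\}]=1/(1+e^{-x})$, this proves \eqref{eq:med}.

It remains to prove \eqref{eq:introvar}. Put
\[
K(z_1,z_2):=\frac{\pi^3(1-z_1)z_2}{\sin\pi z_1\,\sin\pi z_2\,\sin\pi(z_2-z_1)\,\psi(z_1)\psi(z_2)} .
\]
By \eqref{eq:pos}, $1/\psi$ is holomorphic on $\C_{(0,1)}$ and bounded on closed substrips, so contours may be moved. The integral of $(2\pi i)^{-2}K$ over the lines $\Re z_j=c_j$, with $c_1\neq c_2$, depends only on the order of $c_1$ and $c_2$. Call it $A_<$ if $c_1<c_2$, and $A_>$ otherwise. Theorem \ref{thm:main} says that $\E[\vartheta^2]=2A_<$. The residue at $z_2=z_1$ gives
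\[
A_<-A_>=\big\langle z(1-z)/\psi(z)^2\big\rangle,
\]
which is the first term of \eqref{eq:introvar}. Exchanging the variables in $A_>$ shows that $A_<+A_>$ is the integral, over lines with $c_1<c_2$, of $(2\pi i)^{-2}$ times
\[
K(z_1,z_2)+K(z_2,z_1)=\frac{\pi^3(z_2-z_1)}{\sin\pi z_1\,\sin\pi z_2\,\sin\pi(z_2-z_1)\,\psi(z_1)\psi(z_2)} .
\]
This function has no pole at $z_1=z_2$. Moving both lines to $\Re z=\half$ gives the second term.
\end{proof}

For the two corollaries we write \eqref{eq:introvar} as $\E[\vartheta^2]=\Bc(1/\psi,1/\psi)$, where
\[
\Bc(f,g):=\langle z(1-z)fg\rangle+\frac\pi4\int_\R\int_\R\frac{(t-s)\,f(\half+is)\,g(\half+it)}{\cosh\pi s\,\cosh\pi t\,\sinh\pi(t-s)}\,\D s\,\D t .
\]
This symmetric bilinear form has positive, exponentially decaying weights. It is invariant under $z\mapsto1-z$.

\begin{proof}[Proof of Corollary \ref{cor:hell}]
If $\psi\equiv1$, then $\vartheta\stackrel{d}{=}(\e_0-\e_1)/2$, so $\Bc(1,1)=\half$. By \eqref{eq:pos}, $|\psi(\half+it)|\geq\Re\psi(\half+it)\geq\psi(\half)$. This gives the first bound. Equality holds only if $\psi(\half+it)=\psi(\half)$ for all $t$, that is, if $\psi$ is constant, and it does hold in that case. The second bound follows from \eqref{eq:med} and $x/(1+x)\leq\sqrt x/2$. Here equality means that $Z_t\in\{0,1\}$ almost surely for almost all $t>0$, that is, $X\equiv0$.
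\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
On the line $z=\half+it$, the function $\psi_\rho(z)/\rho$ is smooth in $\rho\in[0,1]$, and its $\rho$-derivatives are bounded by polynomials in $|t|$. By \eqref{eq:pos} its modulus is bounded away from zero. Taylor's formula gives
\[
\frac{\psi_\rho(z)}\rho=\frac{z(1-z)}2\Big(1+\frac{\rho(2z-1)}6-\frac{\rho^2z(1-z)}{12}\Big)+\mathrm O(\rho^3),
\qquad
\frac\rho{\psi_\rho}=f_0+\rho f_1+\rho^2f_2+\mathrm O(\rho^3),
\]
with errors bounded by $\rho^3$ times a polynomial in $|t|$. In terms of $a(z):=1/z$ and $b(z):=1/(1-z)$,
\[
f_0=2(a+b),\qquad f_1=\frac{a-b}3,\qquad f_2=\frac{f_0}{36}-\frac1{18}.
\]
The Brownian model gives $\Bc(f_0,f_0)=16\zeta(3)$, and the model $\psi(z)=z$ gives $\Bc(a,a)=1$. By the symmetry $z\mapsto1-z$, we have $\Bc(b,b)=1$ and $\Bc(f_0,f_1)=0$. The parallelogram law then yields $\Bc(f_1,f_1)=(4-4\zeta(3))/9$. By \eqref{eq:barnes}, $\Bc(f,1)=\frac32\langle z(1-z)f\rangle$, so that $\Bc(f_0,1)=3$. The coefficient of $\rho^2$ in $\rho^2B_\rho$ is therefore
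\[
\Bc(f_1,f_1)+2\Bc(f_0,f_2)=\frac{4-4\zeta(3)}9+\frac{8\zeta(3)}9-\frac13=\frac{1+4\zeta(3)}9 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Here $\xi$ and $\widehat\xi$ are Brownian motions with drift $-\half$. Let $\nu_2,\nu_4$ be the central moments of $\mu$, and let $\kappa_4=\nu_4-3\nu_2^2$ be its fourth cumulant. Since $\iint(s-t)^4\mu(\D s)\mu(\D t)=2\nu_4+6\nu_2^2$, relations \eqref{eq:central} and \eqref{eq:two} give
\begin{equation}\label{eq:split}
\E[\vartheta^4]=\E[\nu_4]=\frac12\E[\kappa_4]+\frac14\,\E\int s^4\mu(\D s).
\end{equation}

\textbf{The cumulant.} We differentiate in the drift, as is done for the variance in \cite{Gol,NK}. By \eqref{eq:duf}, $\int e^{\lambda s}Z_s\,\D s$ has the law of $2/\gamma_{1-2\lambda}+2/\gamma_{1+2\lambda}$, with independent Gamma variables. The law of their sum $\gamma_{1-2\lambda}+\gamma_{1+2\lambda}$ does not depend on $\lambda$. Hence
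\[
\E\ln\int e^{\lambda s}\mu(\D s)=2\frac{\Gamma'}\Gamma(1)-\frac{\Gamma'}\Gamma(1-2\lambda)-\frac{\Gamma'}\Gamma(1+2\lambda)=2\sum_{k\geq1}\zeta(2k+1)(2\lambda)^{2k}.
\]
For $|\lambda|\leq\delta$, the first four derivatives of the logarithm are cumulants of the tilted measure. By Jensen's inequality they are bounded by
\[
C\,\frac{\int e^{2\delta|s|}\mu(\D s)}{\int e^{\lambda s}\mu(\D s)}\leq C\int e^{4\delta|s|}\mu(\D s),
\]
which is integrable for small $\delta$ by \eqref{eq:bound}. We may thus differentiate under the expectation, and $\E[\kappa_4]=768\,\zeta(5)$.

\textbf{The averaged posterior.} The measure $\E[\mu]$ has the even density $d(s)=\E[Z_s/S]$. Put $x=\sqrt8\,e^{y/2}$. By \eqref{eq:duf},
\[
g(y):=e^{y/2}\,\E[\exp(-e^yI)]=x^2K_1(x)/\sqrt8,
\]
where $K_\nu$ is the modified Bessel function. Write $1/S=\int_\R e^y\exp(-e^yS)\,\D y$. For $s>0$, apply the Markov property at $s$ and remove the drift on $[0,s]$ by Girsanov's theorem. With the kernel $k_s$ from \eqref{eq:KL}, and then by \eqref{eq:KK}, we obtain
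\[
d(s)=e^{-s/8}\iint g(y)k_s(y,y')g(y')\,\D y\,\D y'
=\frac{\pi^2}{128}\int_0^\infty e^{-s(1+u^2)/8}\,\frac{u(1+u^2)^2\sinh\pi u}{\cosh^4(\pi u/2)}\,\D u .
\]
The same density was found by Gogolin \cite{Gog} in the theory of localisation. We integrate against $s^4$, integrate by parts once in $u$, and substitute $z=(1+iu)/2$:
\[
\E\int s^4\mu(\D s)=12288\,\pi^2\int_0^\infty\frac{u\sinh\pi u}{(1+u^2)^3\cosh^4(\pi u/2)}\,\D u
=192\Big\langle\frac{\D^2}{\D z^2}\frac1{z^2(1-z)^2}\Big\rangle .
\]
The second derivative is the sum of $6z^{-4}+4z^{-3}$ and its image under $z\mapsto1-z$. By \eqref{eq:zeta}, the last expression equals $9216\,\zeta(5)+4608\,\zeta(4)$. Substitution in \eqref{eq:split} completes the proof.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:merge}]
In \eqref{eq:PS} write $W_+(q,-a)=W_+(q,1-a)/\phi_+(q,-a)$. By \eqref{eq:phi} and \eqref{eq:MS},
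\begin{align*}
\ln\frac{\phi_+(q,0)}{\phi_+(q,-a)}&=\int_{(0,\infty)}(e^{ax}-1)\,H_q(\D x),\\
\ln W_+(q,1-a)&=-a\ln\phi_+(q,1)+\int_{(0,\infty)}\Big(\frac{e^{ax}-1}{e^x-1}-ae^{-x}\Big)H_q(\D x),\\
-\ln W_-(q,1+a)&=-a\ln\phi_-(q,1)+\int_{(-\infty,0)}\Big(\frac{e^{ax}-1}{1-e^{-x}}-ae^{x}\Big)H_q(\D x).
\end{align*}
We add these lines. Since $h_a(x)-ae^{-|x|}$ vanishes at $x=0$, the result is
\[
\ln\frac{\E[J^a]}{\Gamma(1+a)}=\int_0^\infty e^{-qt}\,\E\big[h_a(Y_t)-ae^{-|Y_t|}\big]\frac{\D t}t-a\ln\big(\phi_+(q,1)\phi_-(q,1)\big).
\]
By \eqref{eq:phi}, the last logarithm equals $\int_0^\infty(e^{-t}-e^{-qt}\E[e^{-|Y_t|}])\,\D t/t$. The terms with $e^{-|Y_t|}$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Exchanging $\xi$ and $\widehat\xi$ preserves \eqref{eq:exponents}, with $\psi(1-\cdot)$ in place of $\psi$. So we may assume $t>0$. We compare two finite measures on paths. The first is the law of $Z$ weighted by $Z_{-t}$. The second is the law of $Z_{t+\cdot}/Z_t$ restricted to $\{Z_t>0\}$.

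Cut a path at $0$ and at $-t$, and consider its multiplicative increments on the three pieces. Under both measures the pieces are independent. Under both, the piece to the right of $0$ is a copy of the right half of $Z$, and the piece to the left of $-t$ is a copy of the left half.

It remains to compare the middle pieces, read from $0$ towards $-t$. Since
\[
\E\big[e^{(1+iu)\widehat\xi_s}\big]=e^{-s\psi(-iu)}=e^{-q_0s}\,\E\big[e^{-iuX_s}\big],
\]
under the first measure the logarithm of this piece has the law of $-X$ on $[0,t]$, with total mass $e^{-q_0t}$. Under the second it is $(X_{t-s}-X_t)_{s\leq t}$, on an independent event of probability $e^{-q_0t}$. By time reversal of L\'evy processes these laws coincide. The two measures are therefore equal, and the scale invariance of $G$ gives \eqref{eq:shift}.
\end{proof}

\appendix
\section{Some classical integral formulae}

\textbf{Mellin--Barnes formula.} Let $m_0,\dots,m_n>0$, and let $\sigma_0,\dots,\sigma_n>0$ have sum $N$. Put $s_j=\sigma_j+iv_j$, where $v_0=-(v_1+\dots+v_n)$. Fourier inversion of Dirichlet's integral gives
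\begin{equation}\label{eq:MB}
\frac{\Gamma(N)}{(m_0+\dots+m_n)^N}=\frac1{(2\pi)^n}\int_{\R^n}\prod_{j=0}^n\Gamma(s_j)\,m_j^{-s_j}\ \D v_1\cdots\D v_n .
\end{equation}

\textbf{Two hyperbolic integrals.} Barnes' first lemma, applied to $|\Gamma(\half+it)\Gamma(1+i(t-s))|^2$, gives
\begin{equation}\label{eq:barnes}
\int_\R\frac{(t-s)\,\D t}{\cosh\pi t\,\sinh\pi(t-s)}=\frac{s^2+\frac14}{\cosh\pi s},\qquad s\in\R .
\end{equation}
We have $\langle1\rangle=1$, and summing residues at the positive integers gives
\begin{equation}\label{eq:zeta}
\langle z^{-k}\rangle=\langle(1-z)^{-k}\rangle=k\,\zeta(k+1),\qquad k\geq1 .
\end{equation}

\textbf{Dufresne's identity} \cite{Duf}. If $B$ is a standard Brownian motion and $\gamma_r$ is a Gamma variable of shape $r>0$, then
\begin{equation}\label{eq:duf}
\int_0^\infty e^{B_t-rt/2}\,\D t\stackrel{d}{=}\frac2{\gamma_r}.
\end{equation}

\textbf{Kontorovich--Lebedev expansion}, see \cite{MY}. Brownian motion killed at rate $e^y$ at position $y$ has transition density
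\begin{equation}\label{eq:KL}
k_s(y,y')=\frac1{\pi^2}\int_0^\infty e^{-su^2/8}\,K_{iu}\big(\sqrt8e^{y/2}\big)K_{iu}\big(\sqrt8e^{y'/2}\big)\,u\sinh\pi u\,\D u .
\end{equation}
Finally, by \cite[6.576.4]{GR},
\begin{equation}\label{eq:KK}
\int_0^\infty xK_1(x)K_{iu}(x)\,\D x=\frac{\pi^2(1+u^2)}{8\cosh^2(\pi u/2)} .
\end{equation}

\end{document}
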